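\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fam}{\mathcal O}
\newcommand{\auto}{\mathcal A}
\newcommand{\arena}{\mathcal G}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\proj}{\mathrm{proj}}

\begin{document}

\title{Universal Graphs without a Neutral Letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colcombet, Fijalkow, Gawrychowski and Ohlmann proved that separating automata, good-for-small-games automata and universal graphs have the same minimal size, for objectives which are positionally determined, prefix independent, and have a neutral letter. We remove the neutral letter and, with a suitable treatment of initial states, prefix independence.
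The key is a structure theorem: for a positional objective, the vertices of any graph can be well-ordered so that closing the edges under the order makes no winning vertex losing.
It holds over finite and over infinite graphs, and for quantitative valuations.
We deduce Ohlmann's neutral letter conjecture in full: adding a neutral letter preserves positionality. Hence well-monotone universal graphs characterise positionality over arbitrary arenas with no side condition.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Positional strategies} are the simplest way of playing a game of infinite duration on a graph: the next move depends on the current vertex alone. For parity, mean payoff, and many other objectives, the protagonist Eve needs nothing more on finite arenas. This paper is about the structure which this property imposes on an arbitrary objective.

\vskip1em
\textbf{Universal graphs} were developed by Colcombet, Fijalkow, Gawrychowski and Ohlmann~\cite{CFGO22} to turn positional determinacy into algorithms. They extend the study of separating automata for parity games~\cite{BC18,CDFJLP19}. The main theorem of that theory~\cite[Theorem~4.1]{CFGO22} says that four kinds of devices have the same minimal size: deterministic separating automata, non-deterministic ones, good-for-small-games automata, and universal graphs. Moreover the minimum is attained by a linear graph, on which one can run value iteration.

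Besides positional determinacy, the theorem assumes that the objective is prefix independent and has a neutral letter, which can be inserted in a word without changing the winner. The authors expected that the first assumption could be avoided by fixing initial vertices~\cite[Section~2.3]{CFGO22}. The second one drives their proof, because the linear order is read off the edges carrying the neutral letter.

\vskip1em
\textbf{The neutral letter conjecture.}
Ohlmann~\cite{Ohl23} extended the approach to infinite arenas and quantitative valuations. He showed that well-ordered monotone universal graphs imply positionality, and proved the converse in the presence of a neutral letter. He conjectured that adding a neutral letter always preserves positionality, which amounts to the converse holding in general. The question goes back to Kopczy\'nski~\cite{Kop06}, and is listed in~\cite{COSW25} as one of two major open problems on closure properties of positional objectives. Casares and Ohlmann~\cite{CO26} settled the $\omega$-regular case.

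Nearby statements are false. Uncoloured positions can destroy positionality when colours are placed on vertices~\cite{Zie98}, and uncoloured edges can increase memory requirements by an arbitrary amount~\cite{Cas22,CO25}.

\vskip1em
\textbf{Working around the neutral letter.}
The closest work to ours is by Sun~\cite{Sun26}, who proves that prefix independent positional $\mathbf\Pi^0_3$ objectives are closed under countable unions without assuming a neutral letter. He builds ordered graphs over blocks of at least two letters. He uses them to fix Eve's choices on a set of pairwise non-adjacent vertices, and then leaves her at most two choices per vertex by means of a two-copy cover. A five-colouring and an argument on one-player chains finally give a positional strategy, in arenas without neutral edges.

Our Lemma~\ref{lem:independent}, the case $k=2$ of Lemma~\ref{lem:alternating}, and the two-letter blocks of Lemma~\ref{lem:finite_memory} are close to his Lemmas~4.1, 4.3 and~4.4. Like him, we adapt the subset-choice game of~\cite{Ohl23}. The new ingredient is a majority vote between three orders, which lets us reach a single order, valid at every step, on the original graph.

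\vskip1em
\textbf{Our contributions and outline.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:order} proves the structure theorem (Theorem~\ref{thm:order}): if an objective is uniformly positional, then every graph can be made linear by adding edges, without any vertex ceasing to satisfy the objective. We draw two consequences.
\begin{itemize}
\item In Section~\ref{sec:normalisation} we prove the main theorem of~\cite{CFGO22} without a neutral letter, and extend it to every positionally determined objective (Theorem~\ref{thm:main}). The extension requires some care with initial states, and we show that this cannot be avoided. For prefix independent objectives we also determine exactly when all saturated graphs are linear.
\item In Section~\ref{sec:neutral} we prove the neutral letter conjecture, for all valuations, both over arbitrary arenas and (for finitely many colours) over finite arenas (Theorem~\ref{thm:neutral} and Corollary~\ref{cor:valuations}).
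\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We fix a non-empty set $C$ of colours and consider two settings. In the \emph{finite setting}, which is that of~\cite{CFGO22}, the set $C$ and all graphs and arenas are finite. In the \emph{general setting}, which is that of~\cite{Ohl23}, there is no restriction, and we use the axiom of choice. Unless a setting is specified, a statement holds in each of them, with its hypothesis and conclusion read in the same setting.

\subsection{Graphs and games}

\subsubsection*{Graphs}
A graph $G=(V,E)$ has edges $E\subseteq V\times C\times V$, written $v\re c v'$. Its size is $|V|$. It is \emph{sinkless} if every vertex has an outgoing edge. We let $L_G(v)\subseteq C^\omega$ be the set of words labelling infinite paths from $v$. A homomorphism is a map between vertex sets which preserves coloured edges.

A graph is \emph{linear} (monotone, in~\cite{Ohl23}) for a total order on its vertices if
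\[
x\ge y\re c z\ge x' \quad\text{implies}\quad x\re c x'.
\]
The \emph{closure} of $G$ under a total order has an edge $x\re c x'$ whenever $x\ge y\re c z\ge x'$ in $G$ for some $y,z$. It is linear and contains $G$.

\subsubsection*{Objectives}
An objective is a set $\Omega\subseteq C^\omega$. A graph satisfies $\Omega$ if $L_G(v)\subseteq\Omega$ for all $v$. We write $c^{-1}\Omega=\{w : cw\in\Omega\}$, and call $\Omega$ \emph{prefix independent} if $c^{-1}\Omega=\Omega$ for all $c\in C$.

\subsubsection*{Games}
An arena is a sinkless graph whose vertices are shared between Eve and Adam. A play is an infinite path. A strategy maps each finite path ending in a vertex of Eve to an edge leaving that vertex. It \emph{wins $\Omega$ from $v$} if all plays from $v$ consistent with it are labelled by words of $\Omega$. Eve wins $\Omega$ from $v$ if some strategy does. A strategy is \emph{positional} if it depends only on the last vertex. It has \emph{finite memory} if it is computed by a finite automaton reading the path.

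\subsection{Positionality}

As in~\cite{CFGO22}, an objective $\Omega$ is \emph{positionally determined} if, whenever Eve wins $\Omega$ from a vertex, some positional strategy wins $\Omega$ from that vertex. (Sinks are allowed in the arenas of~\cite{CFGO22}; excluding them only weakens this hypothesis.) The next definition lets us treat objectives and valuations together.

\begin{defi}[Positional families]
Let $\fam$ be a set of objectives. A strategy is \emph{optimal} if it wins $\Omega$ from $v$ for all $\Omega\in\fam$ and all vertices $v$ such that Eve wins $\Omega$ from $v$. The family $\fam$ is \emph{positional} if every arena has an optimal positional strategy. An objective $\Omega$ is \emph{uniformly positional} if $\{\Omega\}$ is positional.
\end{defi}

A valuation is a map $\val$ from $C^\omega$ to a complete linear order, which Eve wants to minimise. It is positional in the sense of~\cite{Ohl23} if in every arena one positional strategy achieves the value of every vertex. Equivalently, this strategy guarantees from each vertex every upper bound that some strategy guarantees. So $\val$ is positional if and only if the family of its sublevel sets $\{w:\val(w)\le x\}$ is positional.

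\begin{lem}\label{lem:root}
If $\Omega$ is positionally determined, then $\{c^{-1}\Omega : c\in C\}$ is positional. In particular, if $\Omega$ is also prefix independent, then it is uniformly positional.
\end{lem}

\begin{proof}
Consider the pairs $(c,v)$ such that Eve wins $c^{-1}\Omega$ from $v$. If there is none, every strategy is optimal. Otherwise add a vertex $r$ of Adam, with an edge $r\re c v$ for each such pair. Eve wins $\Omega$ from $r$, and a positional strategy doing so is optimal in the original arena.
\end{proof}

\subsection{Automata and universal graphs}\label{subsec:models}

In this subsection we are in the finite setting, and we fix $n\ge1$ and an objective $\Omega$.

An \emph{automaton} $\auto$ is a graph with a non-empty set of initial states, and $L(\auto)$ is the union of the sets $L_\auto(q)$ over initial states $q$. It is deterministic if it has one initial state and each state has at most one $c$-successor for each $c$. It is \emph{saturated} if $L(\auto)\subseteq\Omega$ and adding any new edge breaks this inclusion.

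A \emph{test} is a sinkless graph $G$ of size at most $n$, with a vertex $v_0$ from which every vertex is reachable and such that $L_G(v_0)\subseteq\Omega$. We let $\Omega^{|n}$ be the union of the sets $L_G(v_0)$ over all tests.

\begin{defi}[The four models]
An automaton $\auto$ with $L(\auto)\subseteq\Omega$ is
\begin{itemize}
\item a \emph{separator} if $\Omega^{|n}\subseteq L(\auto)$;
\item a \emph{separating automaton} if it is a deterministic separator;
\item \emph{good for small games} (GFSG) if there are an initial state $q_0$ and a partial map $f$ from $C^+$ to states such that $q_0\re{c_0}f(c_0)\re{c_1}f(c_0c_1)\re{c_2}\cdots$ is a path for every $c_0c_1\dots\in\Omega^{|n}$;
\item \emph{universal} if every test has a homomorphism to $\auto$ sending $v_0$ to an initial state.
\end{itemize}
\end{defi}

The last three models are special cases of the first. We call the above the \emph{pointed} convention, and use two variants.
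\begin{itemize}
\item The \emph{plain} convention is that of~\cite{CFGO22}, for prefix independent $\Omega$. All states are initial, except in deterministic automata. A universal graph must receive a homomorphism from every graph of size at most $n$ satisfying $\Omega$, with or without sinks. By prefix independence, the words labelling infinite paths in such graphs form the same set $\Omega^{|n}$ as above.
\item In the \emph{rooted} convention, an automaton has a single initial state, its root, which has no incoming edge. Likewise the vertex $v_0$ of a test has no incoming edge, and is not counted in the bound $n$. The set $\Omega^{|n}$ is defined from these tests.
\end{itemize}
In each convention, a positional strategy winning from a vertex of an arena of size $n$ yields a test; in the rooted one, take a fresh copy of the starting vertex as $v_0$. This is what makes these automata suitable for solving games. Separators always exist: take the disjoint union of all tests up to isomorphism, merging the roots in the rooted convention, or a single state if there is no test.

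\section{Ordering the vertices of a graph}\label{sec:order}

Throughout this section $\fam$ is a positional family. We prove the following.

\begin{thm}[Structure theorem]\label{thm:order}
For every graph $G$ there is a well-order on its vertices whose closure $\overline G$ satisfies, for all vertices $v$ and all $\Omega\in\fam$,
\[
L_G(v)\subseteq\Omega\quad\Longrightarrow\quad L_{\overline G}(v)\subseteq\Omega.
\]
\end{thm}

It is convenient to think of the order as allowing a path to jump down before each step. For a relation $J\subseteq V\times V$, let $G^J$ be the graph on $V$ with an edge $x\re c x'$ whenever $(x,y)\in J$ and $y\re c x'$ in $G$ for some $y$. Thus a path of $G^J$ makes exactly one jump per letter.

\begin{defi}[Harmless relations]
The relation $J$ is \emph{harmless} for $G$ if $L_G(v)\subseteq\Omega$ implies $L_{G^J}(v)\subseteq\Omega$, for all $v\in V$ and $\Omega\in\fam$.
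\end{defi}

We are looking for a harmless well-order. A game without neutral edges only lets us order a set of non-adjacent vertices (Subsection~\ref{subsec:independent}). This gives several orders, none of which may be used twice in a row, and their majority is a harmless relation which may be used at every step (Subsection~\ref{subsec:majority}). The majority need not be transitive, but it can choose between two candidates, and this turns out to be enough (Subsection~\ref{subsec:single}).

We use Zermelo's construction twice. A choice function on a set $M$ maps each non-empty $X\subseteq M$ to an element of $X$.

\begin{fact}\label{fact:zermelo}
For every choice function $s$ on $M$ there is a well-order on $M$ such that $s(\{m' : m'\ge m\})=m$ for all $m\in M$.
\end{fact}

\begin{proof}
Enumerate $M$ by $m_\alpha=s(M\setminus\{m_\beta:\beta<\alpha\})$ until it is exhausted.
\end{proof}

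\subsection{Ordering an independent set}\label{subsec:independent}

A set $I$ of vertices is \emph{independent} if no edge, not even a loop, has both ends in $I$. The next lemma is the only point of this section where we use positionality.

\begin{lem}\label{lem:independent}
Let $G=(V,E)$ be sinkless and $I\subseteq V$ be independent. There is a well-order $\ge$ on $I$ whose union $J$ with the identity on $V$ is harmless.
\end{lem}

\begin{proof}
For $x\in I$ let $\Out(x)=\{(c,z):x\re c z\}$, and let $M$ be the union of these sets. By independence, $z\notin I$ for all $(c,z)\in M$.

We build an arena in which Adam owns $V\setminus I$ and Eve owns the non-empty subsets of $M$. Say that a vertex $p$ of the arena \emph{represents} $x\in V$ if either $p=x\notin I$, or $x\in I$ and $p$ is a subset of $M$ meeting $\Out(x)$. The edges of the arena are
\begin{itemize}
\item $w\re c p$, whenever $w\in V\setminus I$ and $p$ represents some $x$ with $w\re c x$ in $G$;
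\item $X\re c z$, whenever $X\subseteq M$ and $(c,z)\in X$.
\end{itemize}
Every vertex of $G$ has a representative, so there is no sink.

If $p$ represents $x$, then Eve can ensure from $p$ that the play is labelled by a word of $L_G(x)$. She keeps in memory a vertex of $G$ represented by the current vertex, starting with $x$. When Adam takes an edge, she stores a vertex witnessing that edge. When the play is in $X$ and she has stored $x'$, she plays some $(c,z)\in X\cap\Out(x')$ and stores $z$. The stored vertices form a path of $G$ with the same colours as the play.

Let $\sigma$ be an optimal positional strategy. It is a choice function on $M$. By Fact~\ref{fact:zermelo} we can enumerate $M$ as $(m_\alpha)$ so that the sets $X_\alpha=\{m_\beta:\beta\ge\alpha\}$ satisfy $\sigma(X_\alpha)=m_\alpha$. For $x\in I$ put
\[
\rk(x)=\sup\{\alpha+1 : m_\alpha\in\Out(x)\},
\]
and well-order $I$ so that $x\ge y$ implies $\rk(x)\ge\rk(y)$. If $x\ge y$ and $m_\alpha\in\Out(y)$, then $\rk(x)>\alpha$, and so $X_\alpha$ represents $x$.

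Let $x_0\re{c_0}x_1\re{c_1}\cdots$ be a path of $G^J$ with $L_G(x_0)\subseteq\Omega\in\fam$. If $x_t\notin I$, put $p_t=x_t$; in this case $x_t\re{c_t}x_{t+1}$ is an edge of $G$. If $x_t\in I$, then $(c_t,x_{t+1})$ is some $m_\alpha\in\Out(y)$ with $x_t\ge y$, and we put $p_t=X_\alpha$. In both cases $p_t$ represents $x_t$.

Then $p_0\re{c_0}p_1\re{c_1}\cdots$ is a play consistent with $\sigma$. Indeed, if $x_t\notin I$ the step is an edge of the first kind. If $x_t\in I$, then $p_{t+1}=x_{t+1}$ and the step is the one chosen by $\sigma$. Eve wins $\Omega$ from $p_0$, hence so does $\sigma$, and $c_0c_1\dots\in\Omega$.
\end{proof}

\subsection{Alternating orders and their majority}\label{subsec:majority}

\begin{lem}\label{lem:alternating}
Let $G=(V,E)$ be sinkless and let $k\ge2$ be an integer. There are well-orders $\ge_1,\dots,\ge_k$ on $V$ with the following property. If $L_G(x_0)\subseteq\Omega\in\fam$ and
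\[
x_t\ge_{h_t}y_t\re{c_t}x_{t+1}\quad\text{and}\quad h_t\ne h_{t+1}\qquad\text{for all }t\ge0,
\]
then $c_0c_1\dots\in\Omega$.
\end{lem}

\begin{proof}
Let $G_0$ have vertex set $V\times\{1,\dots,k\}$, and an edge $(v,h)\re c(v',h')$ whenever $v\re c v'$ and $h\neq h'$. It is sinkless, each layer $V\times\{h\}$ is independent, and $L_{G_0}(v,h)=L_G(v)$.

For $h=1,\dots,k$ in turn, apply Lemma~\ref{lem:independent} to $G_{h-1}$ and the layer $V\times\{h\}$. This gives a well-order $\ge_h$ on $V$ and a harmless reflexive relation $J_h$, and we set $G_h=G_{h-1}^{J_h}$. The graph $G_h$ contains $G_{h-1}$. Each new edge starts in layer $h$ and has the same target as an old edge starting in layer $h$. So all layers remain independent, and the construction can continue.

Since each $J_h$ is harmless, $L_G(x_0)\subseteq\Omega$ implies $L_{G_k}(x_0,h_0)\subseteq\Omega$. For every $t$, the edge $(y_t,h_t)\re{c_t}(x_{t+1},h_{t+1})$ is in $G_0$. Hence $(x_t,h_t)\re{c_t}(x_{t+1},h_{t+1})$ is in $G_{h_t}$, and thus in $G_k$. These edges form a path from $(x_0,h_0)$ labelled $c_0c_1\dots$.
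\end{proof}

A relation $J$ is \emph{total} if $(x,y)\in J$ or $(y,x)\in J$ for all $x,y$. This includes $x=y$, so total relations are reflexive.

\begin{lem}[Majority]\label{lem:majority}
Every sinkless graph has a harmless total relation.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:alternating} with $k=3$. Let $(x,y)\in J$ if $x\ge_h y$ for at least two values of $h$. This relation is total. Consider a path of $G^J$, given by $(x_t,y_t)\in J$ and $y_t\re{c_t}x_{t+1}$. For each $t$ at least two indices $h$ satisfy $x_t\ge_h y_t$. We can therefore choose such indices $h_0,h_1,\dots$ one after the other, each different from the previous one. Lemma~\ref{lem:alternating} now applies to the path.
\end{proof}

\subsection{A single well-order}\label{subsec:single}

\begin{prop}\label{prop:harmless}
Every sinkless graph $G=(V,E)$ has a harmless well-order.
\end{prop}

\begin{proof}
Let $\ge_1$ and $\ge_2$ be given by Lemma~\ref{lem:alternating} with $k=2$. For a non-empty $A\subseteq V$ and $i\in\{1,2\}$, let $\mu(A,i)$ be the least element of $A$ for $\ge_i$. Define a graph $H$ on the pairs $(A,i)$ by
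\[
(A,i)\re c(B,3-i)\quad\text{if}\quad \mu(A,i)\re c x\text{ in $G$ for some }x\in B.
\]
It is sinkless, and finite when $G$ is. We claim that for all $\Omega\in\fam$ and both values of~$i$,
\begin{equation}\label{eq:H}
x\in A\ \text{ and }\ L_G(x)\subseteq\Omega\quad\Longrightarrow\quad L_H(A,i)\subseteq\Omega.
\end{equation}
Indeed, let $(A_0,i_0)\re{c_0}(A_1,i_1)\re{c_1}\cdots$ be a path from $(A,i)$. Put $x_0=x$, and let $x_{t+1}\in A_{t+1}$ witness the edge taken at time $t$. Then $x_t\ge_{i_t}\mu(A_t,i_t)\re{c_t}x_{t+1}$ and the indices $i_t$ alternate, so $c_0c_1\dots\in\Omega$ by Lemma~\ref{lem:alternating}.

Now apply Lemma~\ref{lem:majority} to $H$, and let $J$ be the resulting relation. As $J$ is total, for each $A$ there is an index $i(A)$ such that
\[
\big((A,j),(A,i(A))\big)\in J\qquad\text{for both }j\in\{1,2\}.
\]
The map $s(A)=\mu(A,i(A))$ is a choice function on $V$. Let $\ge$ be the well-order associated with it by Fact~\ref{fact:zermelo}.

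To see that $\ge$ is harmless, suppose that $x_t\ge y_t\re{c_t}x_{t+1}$ for all $t$, and that $L_G(x_0)\subseteq\Omega\in\fam$. Put $A_t=\{x:x\ge y_t\}$. Then $x_t\in A_t$ and $\mu(A_t,i(A_t))=s(A_t)=y_t$. So $H$ has the edge
\[
(A_t,i(A_t))\re{c_t}(A_{t+1},3-i(A_t)),
\]
and $H^J$ has the edge $(A_t,j)\re{c_t}(A_{t+1},3-i(A_t))$ for both values of $j$. It follows that $c_0c_1\dots\in L_{H^J}(A_0,1)$. By~\eqref{eq:H} we have $L_H(A_0,1)\subseteq\Omega$, and $J$ is harmless for $H$, so $c_0c_1\dots\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We first extend Proposition~\ref{prop:harmless} to graphs with sinks. Let $D=\{v:L_G(v)=\emptyset\}$. This set is closed under successors and carries no infinite path, so it has a well-order along which its edges strictly decrease. The graph $G-D$ is sinkless. Take a harmless well-order for it, and place $D$ below.

Consider an infinite path of $G^\ge$, given by $x_t\ge y_t\re{c_t}x_{t+1}$. If some $y_t$ were in $D$, we would have an infinite descending sequence $y_t>y_{t+1}>\cdots$. So all $y_t$, and hence all $x_t$, lie outside $D$, and the path is one of $(G-D)^\ge$. Thus $\ge$ is harmless for $G$.

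Finally, a path of the closure $\overline G$ is given by $x_t\ge y_t\re{c_t}z_{t+1}\ge x_{t+1}$. By transitivity $z_{t+1}\ge y_{t+1}$, so $x_0\re{c_0}z_1\re{c_1}z_2\cdots$ is a path of $G^\ge$. Hence $L_{\overline G}(v)\subseteq L_{G^\ge}(v)$ for all $v$.
\end{proof}

\section{Equivalence of the four models}\label{sec:normalisation}

In this section we are in the finite setting.

\begin{thm}[Normalisation and equivalence]\label{thm:main}
Let $n\ge1$, and assume one of the following:
\begin{itemize}
\item[(a)] $\Omega$ is non-empty, positionally determined and prefix independent, and we use the plain convention;
\item[(b)] $\Omega$ is uniformly positional, and we use the pointed convention;
\item[(c)] $\Omega$ is positionally determined, and we use the rooted convention.
\end{itemize}
Then separators, separating automata, GFSG automata and universal graphs have the same minimal size. One automaton of this size is both universal and GFSG, and becomes a separating automaton by removing edges and keeping one initial state. In cases (a) and (b) it is saturated and linear. In case (c) it is linear once its root is deleted.
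\end{thm}

Case (a) is~\cite[Theorem~4.1]{CFGO22} without the neutral letter. In particular the value iteration algorithm of~\cite[Section~5]{CFGO22}, which needs a linear universal graph, can be run on one as small as any separator. Non-emptiness, which follows from having a neutral letter in the sense of~\cite{CFGO22}, is needed for a trivial reason: for $\Omega=\emptyset$ one state separates, while a plain universal graph is acyclic and contains a path on $n$ vertices. Case (c) applies to every positionally determined objective.

\subsection{Linear graphs}

The following lemma adapts the arguments of~\cite[Section~4]{CFGO22}. In a finite linear graph, let $\delta(q,c)$ be the largest $c$-successor of $q$, if there is one.

\begin{lem}\label{lem:linear}
Let $B$ be a finite linear graph.
\begin{enumerate}
\item If $q\ge q'$ then $L_B(q)\supseteq L_B(q')$. Keeping only the edges $q\re c\delta(q,c)$ changes none of the sets $L_B(q)$.
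\item Let $G$ be sinkless, and let $\phi(v)$ be the least $q$ with $L_G(v)\subseteq L_B(q)$, if there is one. If $\phi(v)$ is defined and $v\re c v'$, then $\phi(v')$ is defined and $\phi(v)\re c\phi(v')$.
\end{enumerate}
\end{lem}

\begin{proof}
If $q\ge q'$, then $q$ has all the outgoing edges of $q'$, which gives the inclusion. It follows that $cw\in L_B(q)$ if and only if $\delta(q,c)$ is defined and $w\in L_B(\delta(q,c))$. Iterating this equivalence completes the proof of (1).

For (2), the set $cL_G(v')$ is non-empty and included in $L_B(\phi(v))$. So $q=\delta(\phi(v),c)$ is defined and $L_G(v')\subseteq L_B(q)$. Hence $\phi(v')$ is defined and $\phi(v)\re c q\ge\phi(v')$, and linearity concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

As all four models are separators, it suffices to transform a smallest separator into an automaton of the same size with the announced properties.

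\subsubsection*{Case (b)}
Take a smallest separator, and add edges until it is saturated. Call the result $\auto$. Theorem~\ref{thm:order} for the family $\{\Omega\}$ gives an order under which the closure of $\auto$ still accepts only words of $\Omega$. By saturation this closure is $\auto$ itself, so $\auto$ is linear.

Let $q_0$ be the largest initial state. By Lemma~\ref{lem:linear}(1) we have $L(\auto)=L_\auto(q_0)$, and we may declare all states below $q_0$ initial without affecting the language or saturation. By the same lemma, $q_0$ and $\delta$ define a separating automaton. Its runs witness that $\auto$ is GFSG.

For a test $(G,v_0)$ we have $L_G(v_0)\subseteq\Omega^{|n}\subseteq L_\auto(q_0)$. So $\phi(v_0)$ is defined and at most $q_0$. Since every vertex is reachable from $v_0$, Lemma~\ref{lem:linear}(2) shows that $\phi$ is a homomorphism. Thus $\auto$ is universal.

\subsubsection*{Case (a)}
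By Lemma~\ref{lem:root}, $\Omega$ is uniformly positional. Each of the four plain models is a pointed separator. In a smallest pointed separator every state is reachable, so by prefix independence we may make all states initial. The construction of case (b) then gives a saturated linear graph $\auto$ satisfying $\Omega$, which is GFSG and contains a separating automaton.

It remains to map into $\auto$ an arbitrary graph $G$ of size at most $n$ satisfying $\Omega$. As $\Omega\neq\emptyset$, Eve wins the arena where she owns a single vertex with a loop of each colour. She does so positionally, so $e^\omega\in\Omega$ for some colour $e$. Add an $e$-loop to every sink of $G$. The new graph is sinkless and still satisfies $\Omega$. The language of each of its vertices is included in $\Omega^{|n}\subseteq L_\auto(q_0)$, so $\phi$ is defined everywhere and is a homomorphism.

\subsubsection*{Case (c)}
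Take a smallest rooted separator, with root $r$, and let $B$ be the graph on its other states. By Lemma~\ref{lem:root} we can apply Theorem~\ref{thm:order} to $B$ and the family $\{c^{-1}\Omega:c\in C\}$. We obtain an order and a closure $\overline B$.

If $r$ has a $c$-successor, let $q_c$ be the largest. Then $L_B(q_c)\subseteq c^{-1}\Omega$, and so $L_{\overline B}(q_c)\subseteq c^{-1}\Omega$. Let $\auto$ consist of $\overline B$, the root $r$, and the edges $r\re c q$ for $q\le q_c$. It contains the original separator, and
\[
L(\auto)=\bigcup_c c\,L_{\overline B}(q_c)\subseteq\Omega.
\]
Setting $\delta(r,c)=q_c$ gives a separating automaton as before, so $\auto$ is GFSG.

Let $(G,v_0)$ be a rooted test, and define $\phi$ from the sinkless graph $G-v_0$ to $\overline B$ as in Lemma~\ref{lem:linear}(2). For each edge $v_0\re c v$, the set $cL_G(v)$ is non-empty and included in $L(\auto)$. So $q_c$ and $\phi(v)$ are defined, and $\phi(v)\le q_c$. Hence $\phi$, extended by $\phi(v_0)=r$, is a homomorphism from $G$ to $\auto$. \qed

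\subsection{The remaining hypotheses}

Cases (b) and (c) cannot be merged: in the pointed convention, positional determinacy is not enough.

\begin{exa}\label{exa:pointwise}
Let $C=\{a,b,c\}$ and $\Omega=aC^\omega\cup c\{b,c\}C^\omega$.

This objective is positionally determined. Given a strategy winning from $v_0$, copy its first move at $v_0$ if Eve owns $v_0$. At every other vertex of Eve, choose an edge coloured $b$ or $c$ when there is one. The only possible conflict occurs when the first move is a $c$-loop of Eve on $v_0$, and then the play is labelled $c^\omega\in\Omega$.

Consider the automaton with states $p,q$, of which $p$ is initial, and edges
\[
p\re a p,\qquad p\re a q,\qquad p\re c q,\qquad q\re{b,c}p,\qquad q\re{b,c}q.
\]
Every word labels a path: be in $p$ when the next letter is $a$, and in $q$ otherwise. So the language of $q$ is $\{b,c\}C^\omega$ and that of $p$ is $\Omega$. For $n\ge2$ this automaton is itself a test, so $\Omega^{|n}=\Omega$ and it is a separator with two states. A separating automaton needs three states, because $\Omega$, $a^{-1}\Omega$ and $c^{-1}\Omega$ are distinct and non-empty.
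\end{exa}

The normalisation step of~\cite{CFGO22} is the statement that saturated graphs are linear. We can now say exactly when it holds.

\begin{prop}\label{prop:converse}
For a prefix independent objective $\Omega$, in the plain convention, the following are equivalent:
\begin{enumerate}
\item every saturated graph is linear for some order;
\item whenever Eve wins $\Omega$ from a vertex with finite memory, she wins $\Omega$ from that vertex positionally.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (2). The proof of Lemma~\ref{lem:root}, applied to the vertices from which Eve wins with finite memory, gives one positional strategy winning from all of them. This is all that Lemma~\ref{lem:independent} needs, because the strategies exhibited in its proof store just one vertex of $G$. So Theorem~\ref{thm:order} holds for $\{\Omega\}$, and a saturated graph equals the closure it provides.

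Assume (1), and take a finite-memory strategy winning from $v_0$. The reachable pairs of a vertex and a memory state form a finite sinkless graph $S$, which satisfies $\Omega$ by prefix independence. Saturate it into a linear graph $T$. For each vertex $v$ occurring in $S$, let $s_v$ be the least pair with first component $v$, and let Eve play at $v$ as she does at $s_v$. An edge $v\re c v'$ allowed by this positional strategy comes from an edge $s_v\re c s'$ of $S$ with $s'\ge s_{v'}$, so $s_v\re c s_{v'}$ in $T$. Consistent plays from $v_0$ thus map to paths of $T$, and are winning.
\end{proof}

\section{The neutral letter conjecture}\label{sec:neutral}

Let $\eps\notin C$, and let $\proj(w)$ be the word obtained by erasing $\eps$ from $w$. Following~\cite{Ohl23,CO25}, the objective $\Omega^\eps$ consists of the words $w\in(C\cup\{\eps\})^\omega$ such that $\proj(w)$ either belongs to $\Omega$ or is a finite prefix of a word of $\Omega$. Likewise $\val^\eps(w)$ is $\val(\proj(w))$ if $\proj(w)$ is infinite, and $\inf_{w'\in C^\omega}\val(\proj(w)w')$ otherwise. An \emph{$\eps$-arena} is an arena over $C\cup\{\eps\}$.

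\begin{thm}[Neutral letter conjecture]\label{thm:neutral}
In both settings, if $\fam$ is positional then so is $\fam^\eps=\{\Omega^\eps:\Omega\in\fam\}$.
\end{thm}

We fix a positional family $\fam$. The following lemma takes care of plays ending in~$\eps^\omega$.

\begin{lem}\label{lem:letter}
There is a colour $e$ such that $ue^\omega\in\Omega$ whenever $\Omega\in\fam$ and $u$ is a finite prefix of a word of $\Omega$.
\end{lem}

\begin{proof}
Suppose that every colour $c$ has a counterexample $(u_c,\Omega_c)$. Take a vertex of Eve with a loop of each colour, and for each $c$ a fresh path labelled $u_c$ leading to it. Eve wins $\Omega_c$ from the start of this path. A positional strategy choosing the loop $c$ does not, so no positional strategy is optimal.
\end{proof}

\subsection{Folding a strategy}

A \emph{strategy graph} for an $\eps$-arena $\arena$ is a sinkless graph $S$ with a surjective homomorphism $\pi:S\to\arena$, such that whenever Adam owns $\pi(s)$, each edge leaving $\pi(s)$ is the image of an edge leaving $s$. Strategy graphs are closed under disjoint unions.

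Every strategy $\tau$ yields a strategy graph, whose vertices are the finite paths consistent with $\tau$. If $\arena$ is finite and $\tau$ has finite memory, the product of $\arena$ with the memory yields a finite one. In both cases, if $\tau$ wins $\Omega^\eps$ from $v$, then $L_S(s)\subseteq\Omega^\eps$ for some $s\in\pi^{-1}(v)$.

We fold such a graph by selecting a least occurrence of each vertex, as in~\cite{Ohl23}. An additional step is needed because our order does not know about $\eps$-edges.

\begin{lem}\label{lem:folding}
Let $S$ be a strategy graph for $\arena$, finite if we are in the finite setting. There is a positional strategy which wins $\Omega^\eps$ from $\pi(s)$ whenever $\Omega\in\fam$ and $L_S(s)\subseteq\Omega^\eps$.
\end{lem}

\begin{proof}
Define a graph $S'$ over $C$, on the vertices of $S$ and a new vertex $\bot$. It has an edge $s\re c s'$ whenever $S$ has a path from $s$ to $s'$ labelled by a word of $\eps^*c$. It also has an $e$-edge from every vertex, including $\bot$, to $\bot$.

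If $L_S(s)\subseteq\Omega^\eps$, then $L_{S'}(s)\subseteq\Omega$. This is clear for paths avoiding $\bot$. Any other path is labelled $ue^\omega$, where $u$ is the projection of the label of a finite path from $s$ in $S$. As $S$ is sinkless, $u$ is a prefix of a word of $\Omega$, and Lemma~\ref{lem:letter} applies.

Let $T$ be the closure of $S'$ under the well-order of Theorem~\ref{thm:order}. For a vertex $s$ of $S$, let $\rho(s)$ be the least vertex from which $s$ is reachable in $S$ by zero or more $\eps$-edges. Then $\rho(s)\le s$, and:
\begin{itemize}
\item if $s\re\eps s'$ in $S$, then $\rho(s)\ge\rho(s')$;
\item if $s\re c s'$ in $S$ with $c\in C$, then $\rho(s)\re c s'$ in $S'$, and so $\rho(s)\re c\rho(s')$ in $T$.
\end{itemize}
For each vertex $v$ of $\arena$ choose $s_v\in\pi^{-1}(v)$ minimising $\rho$, and put $\lambda(v)=\rho(s_v)$. If Eve owns $v$, let $\sigma(v)$ be the image of some edge leaving $s_v$.

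Every edge from $v$ to $v'$ allowed by $\sigma$ is the image of an edge from $s_v$ to some $s'$, and $\rho(s')\ge\lambda(v')$. So $\lambda(v)\ge\lambda(v')$ if the edge is coloured $\eps$, and $\lambda(v)\re c\lambda(v')$ in $T$ if it is coloured $c\in C$.

Now let $L_S(s)\subseteq\Omega^\eps$, and let $w$ label a play from $\pi(s)$ consistent with $\sigma$. Since $s\ge\lambda(\pi(s))$ and $T$ is linear, $\proj(w)$ labels a path of $T$ from $s$. If it is infinite, it belongs to $L_T(s)\subseteq\Omega$. If it is finite, the path extends through $\bot$, so $\proj(w)e^\omega\in L_T(s)\subseteq\Omega$. In both cases $w\in\Omega^\eps$.
\end{proof}

\subsection{Finite arenas}

In the finite setting we can only order finite graphs, so we must first exclude that Eve needs infinite memory. We use the theorem of B\"uchi and Landweber~\cite{BL69}: in a finite arena, if Eve can ensure an $\omega$-regular condition on the sequence of edges, then she can do so with finite memory.

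\begin{lem}\label{lem:finite_memory}
In the finite setting, every $\eps$-arena $\arena$ has a finite-memory strategy which is optimal for $\fam^\eps$.
\end{lem}

\begin{proof}
Add to $\arena$ a vertex $\bot$ whose only edge is an $e$-loop, and let $V$ be the resulting vertex set. Call an edge \emph{visible} if its colour is not $\eps$. The \emph{outcome} of a play is the following element of $C\times C\times V$:
\begin{itemize}
\item $(c,c',z)$, if its first two visible edges have colours $c,c'$ and the second one ends in $z$;
\item $(c,e,\bot)$, if it has exactly one visible edge, of colour $c$;
\item $(e,e,\bot)$, if it has none.
\end{itemize}
Eve \emph{forces} a set $X$ from $z$ if she has a strategy all of whose plays from $z$ have their outcome in $X$. A set $Y\subseteq C\times C\times V$ is a \emph{transversal} at $z$ if it meets every set that she forces from $z$. Transversals are non-empty, and the full set is one. The transversals at $\bot$ are the sets containing $(e,e,\bot)$.

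Define a finite arena $\mathcal B$ over $C$. Adam owns the pairs $(c,z)\in C\times V$, and Eve owns the pairs $(z,Y)$ with $Y$ a transversal at $z$. The edges are
\[
(c,z)\re c(z,Y),\qquad\qquad (z,Y)\re c(c',z')\quad\text{for }(c,c',z')\in Y.
\]

We claim that if $\Omega\in\fam$ and a strategy $\tau$ wins $\Omega^\eps$ from $z$ in $\arena$, then Eve wins $\Omega$ from every $(z,Y)$ in $\mathcal B$. At each of her vertices $(z',Y')$, she maintains a finite path $p$ from $z$ to $z'$ in $\arena$, consistent with $\tau$, whose visible colours are those produced so far in $\mathcal B$. The outcomes of the continuations of $p$ consistent with $\tau$ form a set that she forces from $z'$. So some continuation has its outcome in $Y'$, and she plays this outcome. There are two cases.
\begin{itemize}
\item If the continuation has at least two visible edges, she extends $p$ up to the second one. If this case occurs forever, the word produced is the projection of a play consistent with $\tau$, so it lies in $\Omega$.
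\item Otherwise, $p$ and its continuation form a play consistent with $\tau$ whose projection $u$ is finite. Eve then plays $(e,e,\bot)$ forever. The word produced is $ue^\omega$, which lies in $\Omega$ by Lemma~\ref{lem:letter}.
\end{itemize}
This proves the claim.

Let $\sigma$ be an optimal positional strategy in $\mathcal B$, viewed as selecting an element $\sigma(z,Y)\in Y$. Put
\[
X_z=\{\sigma(z,Y): Y\text{ is a transversal at }z\}.
\]
Eve forces $X_z$ from $z$. Otherwise no set that she forces would be included in $X_z$. The complement $Y$ of $X_z$ would then be a transversal, and $\sigma(z,Y)$ would lie in both $Y$ and $X_z$. Having an outcome in $X_z$ is an $\omega$-regular condition, so some finite-memory strategy $\tau_z$ forces $X_z$ from $z$.

Consider the finite-memory strategy which, from $z$, follows $\tau_z$ until the second visible edge, and then restarts from the vertex reached. A play from $z_0$ consistent with it splits into blocks, with outcomes $(c_i,c'_i,z_{i+1})\in X_{z_i}$. If some block is infinite, its outcome ends in $\bot$, and we continue the sequence with $(e,e,\bot)\in X_\bot$ forever. Choose $Y_i$ with $\sigma(z_i,Y_i)=(c_i,c_i',z_{i+1})$. Then
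\[
(z_0,Y_0)\re{c_0}(c'_0,z_1)\re{c'_0}(z_1,Y_1)\re{c_1}\cdots
\]
is consistent with $\sigma$. Its label is the projection of the original play, followed by $e^\omega$ if that projection is finite. If Eve wins $\Omega^\eps$ from $z_0$, this label lies in $\Omega$ by the claim and the optimality of $\sigma$. So the original play satisfies $\Omega^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
Fix an $\eps$-arena. In the general setting, let $S$ be the disjoint union of the strategy graphs of all its strategies. In the finite setting, let $S$ be a finite strategy graph of the strategy given by Lemma~\ref{lem:finite_memory}. In both cases, whenever Eve wins $\Omega^\eps$ from $v$ with $\Omega\in\fam$, some $s\in\pi^{-1}(v)$ satisfies $L_S(s)\subseteq\Omega^\eps$. Lemma~\ref{lem:folding} then gives an optimal positional strategy.
\end{proof}

\subsection{A characterisation of positionality}

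We recall the terminology of~\cite{Ohl23}. The value of a vertex $v$ in a sinkless graph $G$ is the supremum of $\val$ over $L_G(v)$. A sinkless graph is \emph{well-monotone} if it is linear for a well-order. It is \emph{$(\kappa,\val)$-universal} if every sinkless graph of size less than $\kappa$ has a homomorphism to it which preserves the values of vertices.

\begin{cor}\label{cor:valuations}
In the general setting, the following are equivalent for every valuation:
\begin{enumerate}
\item $\val$ is positional;
\item $\val^\eps$ is positional;
\item for every cardinal $\kappa$ there is a well-monotone $(\kappa,\val)$-universal graph.
\end{enumerate}
The first two are also equivalent in the finite setting.
\end{cor}

\begin{proof}
Clearly (2) implies (1), and (3) implies (1) by the main theorem of~\cite{Ohl23}. Assume (1), and let $\fam$ be the family of sublevel sets of $\val$.

Lemma~\ref{lem:letter} gives $\val(ue^\omega)\le\val(uw)$ for all $u$ and $w$, so the infimum in the definition of $\val^\eps$ is attained. The sublevel sets of $\val^\eps$ therefore form the family $\fam^\eps$, and Theorem~\ref{thm:neutral} gives (2).

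For (3), let $G$ be the disjoint union of all sinkless graphs of size less than $\kappa$, up to isomorphism. The closure given by Theorem~\ref{thm:order} is well-monotone and contains $G$. Each vertex has the same value in it as in $G$, so it is $(\kappa,\val)$-universal.
\end{proof}

By Lemma~\ref{lem:root}, Theorem~\ref{thm:neutral} applies to every prefix independent positionally determined objective. This answers the question recalled in~\cite[Section~2.3]{CFGO22}. Without prefix independence, uniformity is necessary, as observed in~\cite{Ohl23}. For the objective of Example~\ref{exa:pointwise}, let Adam choose between an $\eps$-edge and a $c$-edge to a vertex of Eve with loops $a$ and $b$: she wins, but not positionally.

\begin{rem}[Finite arenas with infinitely many colours]
For prefix independent $\Omega$, finiteness of $C$ is not needed in the finite case of Theorem~\ref{thm:neutral}. An $\eps$-arena with finitely many edges uses a finite set $B\subseteq C$ of colours. If $\Omega\cap B^\omega\ne\emptyset$, apply the theorem to this objective. Otherwise, on this arena $\Omega^\eps$ is either empty or a co-B\"uchi condition.

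In general it is needed. Let $C=\mathbb N$, and let $\Omega$ consist of the words which start with $00$ or $11$ and contain infinitely many distinct letters. Eve wins $\Omega$ in no arena with finitely many edges, so $\Omega$ is positional there. However she needs memory for $\Omega^\eps$ when she must repeat Adam's first letter before entering an $\eps$-loop.
\end{rem}

\section{Conclusions}\label{sec:conclusions}

Positionality alone produces the ordered structure on which the theory of universal graphs rests. Arguments which use a neutral letter only to obtain well-monotone universal graphs no longer need it. An example is the closure of prefix independent positional objectives under finite lexicographic products~\cite{Ohl23}. The analogue of Theorem~\ref{thm:neutral} for larger memory bounds is false~\cite{Cas22,CO25}.

We leave two questions open. Our constructions take power sets, so they do not show that positionality over countable arenas is preserved by adding a neutral letter. We also do not address Kopczy\'nski's conjecture that prefix independent objectives positional over arbitrary arenas are closed under union (see~\cite{COSW25,Sun26}). By Theorem~\ref{thm:order}, one may now attack it with ordered graphs without any loss of generality.

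\end{document}
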